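\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}

\title{A Short Proof of Composable Coresets for\\ Constrained Determinant Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit \emph{composable coresets} for \emph{determinant maximization} under partition and laminar matroid constraints. For the task of selecting $k$ vectors in $\R^d$, Mahabadi and Vuong constructed coresets with approximation factor $\ell^{2\ell}$, where $\ell=\min\{k,d\}$, and extended them to strongly Rayleigh distributions.

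We give a short, self-contained proof of their theorem with the same sizes and factors. One inequality for the gradient of the generating polynomial replaces their exchange inequalities and their reduction to distributions of full support. One loop replaces their recursion over the laminar family.

The same proof improves the factor to $(2\ell)^{\ell}$ when local optima of twice the size are used. A few more lines extend the result to arbitrary matroids.
\end{abstract}

\section{Introduction}
Determinant maximization asks for a small subset of a collection of vectors that is as diverse as possible, with diversity measured by volume. For a $d\times d$ matrix $A$, let $\det_j(A)$ be the sum of its $j\times j$ principal minors, with $\det_0=1$. Given $v_1,\dots,v_n\in\R^d$ and an integer $k$, we look for a set $S\subseteq[n]$ of size $k$ that maximizes
\[
\det\nolimits_{\ell}(A_S),\qquad\text{where } A_S=\sum_{i\in S}v_iv_i^\top \text{ and } \ell=\min\{k,d\}.
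\]
This is a squared volume when $k\le d$, and the objective of D-optimal design when $k\ge d$.

\textbf{Partition and matroid constraints.}
Quotas on groups of points are modeled by requiring $S$ to be a basis of a matroid. Disjoint groups give a partition matroid, and nested groups give a laminar matroid. For approximation algorithms under matroid constraints, see \citet{NS16}, \citet{MNST20} and \citet{Lad26}.

\textbf{Composable coresets.}
Suppose the data is spread over many machines, and each machine keeps a small subset of its own points. These subsets form a composable coreset \citep{IMMM14} if their union always contains a good solution for the whole data set. Such coresets lead directly to distributed and streaming algorithms.

\textbf{Prior work.}
Without constraints and for $k\le d$, \citet{IMOR20} obtained the factor $\tilde O(k)^k$, and showed that coresets of polynomial size must lose $k^{k-o(k)}$. \citet{MIOR19} showed that a local optimum achieves $O(k)^{2k}$, and \citet{AV22} obtained $k^{O(k)}$ for all strongly Rayleigh distributions.

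\citet{MV22} handled partition and laminar constraints, for all $k$ and $d$. We know of no other proof of their theorem. Their argument imports an exchange inequality of \citet{ALOVV21}. That inequality helps only at a local optimum of positive value, so they first approximate the distribution by a strongly Rayleigh distribution of full support. They then prove separate exchange lemmas for $k=\ell$ and $k>\ell$. Finally, they define the laminar coreset recursively, and analyze its quality and its size by two inductions over the laminar family.

\subsection{Our Results}
The bounds proved here are listed in \cref{table:results}.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
 & size & approximation & constraint & first obtained in\\ \hline
$k\le d$ & $sk$ & $k^{2k}$ & partition & \citet{MV22}\\ \hline
$k\ge d$ & $kd$ & $d^{2d}$ & partition & \citet{MV22}\\ \hline
$k\le d$ & $k^{2k}$ & $k^{2k}$ & laminar & \citet{MV22}\\ \hline
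$k\ge d$ & $(kd)^k$ & $d^{2d}$ & laminar & \citet{MV22}\\ \hline
$k\le d$ & $2sk$ & $(2k)^{k}$ & partition & this work\\ \hline
$k\ge d$ & $2kd$ & $(2d)^{d}$ & partition & this work\\ \hline
any $k$ & $k\ell^{k}$ & $\ell^{2\ell}$ & any matroid & this work\\ \hline
\end{tabular}
\caption{\small Composable coresets for determinant maximization. The partition has $s$ parts, and $\ell=\min\{k,d\}$.}
\label{table:results}
\end{table}

\begin{itemize}
\item In \cref{sec:layer,sec:laminar}, we reprove Theorems 4.4 and 4.6 of \citet{MV22} (\cref{thm:rayleigh,thm:main}). This includes strongly Rayleigh objectives, approximate local optima, and the size bound in terms of the depth of the laminar family. From the literature we need only basic facts about matroids and the fact that determinants are strongly Rayleigh.
\item The size of the local optima is a free parameter of the proof. Doubling it gives the factor $(2\ell)^\ell$, whose exponent matches the lower bound of \citet{IMOR20}.
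\item In \cref{sec:other}, we extend the result to arbitrary matroids. That section is not needed for the main theorem.
\end{itemize}

\subsection{Overview of the Techniques}
The objective is the value at $\one_S$ of a multi-affine polynomial $g$. The gain from adding an element $e$ to a partial solution $y$ is therefore $\partial_eg(y)$. We call a local optimum inside a set $X$ a \emph{layer} of $X$. The goal is to replace each discarded element of a solution by an element of a layer, preserving both value and feasibility.

\noindent\textbf{Preserving the value.}
For positive definite matrices $A$ and $B$ we have $v^\top B^{-1}v\le (v^\top A^{-1}v)\Tr(B^{-1}A)$. The analogous inequality holds for $g$ at any two nonnegative points. It bounds the gain of $e$ at \emph{every} partial solution in terms of the gain of $e$ at the layer, which is small by local optimality. Since the points need not be sets, one application treats all $k\ge\ell$ at once. Degenerate inputs are handled by shifting a point by $\epsilon\one$, and the distribution itself is never changed.

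The inequality is not new: it is a case of the reverse Khovanskii--Teissier inequality (see \citealp{LX17}, and \citealp[Lemma 8.8]{Li26} for hyperbolic polynomials). We prove the case we need by a standard partial fraction argument. Our bound on the gain at the layer extends a leverage score bound for determinants due to \citet{MSTX19} and \citet{BMV23}.

\noindent\textbf{Preserving feasibility.}
In each of at most $k$ rounds, we group together the elements that the constraints met so far cannot tell apart, and keep one layer of each group. A discarded element $e$ thus acquires $k$ layers. If every one of them contained an infeasible replacement for $e$, these replacements together with $e$ would form an independent set of size $k+1$. For partition matroids this loop is the peeling coreset of \citet{MV22}, which goes back to \citet{AHY08}. Single-element replacement properties of this kind also appear in the kernels of \citet{HW23} and \citet{HKKT26}.

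\noindent\textbf{Composing.}
We give the elements of the coresets a larger weight, a device taken from \citet{MV22}. An optimal solution for the weighted objective can then be chosen inside the coresets.

\section{Preliminaries}
We write $S+e$ and $S-e$ for adding and removing an element. The indicator vector of $S$ is $\one_S$, with $\one_e=\one_{\{e\}}$ and $\one=\one_{[n]}$. The derivative in the variable $z_e$ is $\partial_e$.

\subsection{Matroids}
Throughout, $\M$ is a matroid of rank $k$ on $[n]$. If $S$ is a basis and $e\in S$, then $S-e+f$ is a basis exactly when $f\notin\spn(S-e)$.

\begin{definition}[Laminar and partition matroids]
Let $\F$ be a family of subsets of $[n]$, any two of which are nested or disjoint, with integer capacities $k_F$. In the associated laminar matroid, $I$ is independent if $|I\cap F|\le k_F$ for all $F\in\F$. The \emph{cover number} $r$ is the largest number of members of $\F$ that contain a common element. Partition matroids are the case $r=1$.
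\end{definition}

We use the usual normalization. Discard the elements that lie in a set of capacity $0$, and put each uncovered element in a singleton of capacity $1$. Lower each $k_F$ to the rank of $F$, and delete every member that lies in a larger member of the same capacity. This changes no basis and does not increase $\max\{r,1\}$. Afterwards, capacities are positive and strictly increase along chains, so $r\le k$. Moreover, the maximal members $R\in\F$ partition the ground set, and $\sum_R k_R=k$.

\subsection{Composable Coresets}
Let $\mu$ be a nonnegative objective. A map $c$ with $c(V)\subseteq V$ for all $V\subseteq[n]$ is an \emph{$\alpha$-composable coreset} for $\mu$ under $\M$ if the following holds for all data sets $V^{(1)},\dots,V^{(q)}$. For every basis $S^*\subseteq\bigcup_iV^{(i)}$ there is a basis $S\subseteq\bigcup_ic(V^{(i)})$ with $\mu(S^*)\le\alpha\,\mu(S)$. The \emph{size} of $c$ is $\max_V|c(V)|$. We may ignore bases $S^*$ of value $0$.

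\subsection{Strongly Rayleigh Distributions}\label{sec:sr}
Let $1\le\ell\le k$ and $\nu:\binom{[n]}{\ell}\to\R_{\ge0}$. Its generating polynomial and the associated objective are
\[
g(z)=\sum_{W}\nu(W)\prod_{i\in W}z_i,\qquad \mu(S)=g(\one_S)=\sum_{W\in\binom S\ell}\nu(W).
\]
\begin{definition}[Strongly Rayleigh]
We call $\nu$ strongly Rayleigh if $g(z)\ne0$ whenever $\im z_i>0$ for all $i$.
\end{definition}
From now on $\nu$ is strongly Rayleigh. In particular $g$ is positive on $\R^n_{>0}$. Since $g$ is affine in each variable,
\begin{equation}\label{eq:affine}
g(y+u\one_e)=g(y)+u\,\partial_eg(y).
\end{equation}

For determinant maximization, take $\ell=\min\{k,d\}$ and $\nu(W)=\det_\ell(A_W)$, the squared volume of the vectors in $W$. The Cauchy--Binet formula gives $g(z)=\det_\ell(\sum_iz_iv_iv_i^\top)$, so $\mu(S)=\det_\ell(A_S)$. This $\nu$ is strongly Rayleigh unless it is identically zero \citep{BBL09}. Indeed, $\det(tI+\sum_iz_iv_iv_i^\top)\neq 0$ when all variables lie in the open upper half-plane, because the matrix then has positive definite imaginary part. Differentiating, or setting a variable to $0$, either preserves this property or gives the zero polynomial \citep[Lemma 2.4]{Wag11}, and $g$ is the coefficient of $t^{d-\ell}$.

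\section{Unconstrained Case: a Single Layer}\label{sec:layer}
We first show that a local optimum contains a good substitute for every element it leaves out. The following lemma is the only place where the strongly Rayleigh property is used.

\begin{lemma}[Gradient inequality]\label{lem:gradient}
For all $x,y\in\R^n_{\ge0}$ and $e\in[n]$,
\[
g(x)\,\partial_eg(y)\le\partial_eg(x)\sum_{f\in[n]}x_f\,\partial_fg(y).
\]
\end{lemma}
\begin{proof}
By continuity we may assume $x,y\in\R^n_{>0}$. The real polynomial $p(t)=g(y+tx)$ has degree $\ell$. It has no zeros in the upper half-plane, hence none in the lower one, and it is positive for $t\ge0$. So its zeros are $-\theta_1,\dots,-\theta_\ell$ with all $\theta_i>0$.

Let $\phi(t)=\partial_eg(y+tx)/p(t)$. Then $\im\phi(t)\le0$ whenever $\im t>0$. Otherwise $u=-1/\phi(t)$ would lie in the upper half-plane, while $g(y+tx+u\one_e)=0$ by \eqref{eq:affine}. Near a pole we have $\phi(t)\sim a(t+\theta_i)^{-j}$ with $a$ real, and this sign condition forces $j=1$ and $a>0$. As $\phi$ vanishes at infinity,
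\[
\phi(t)=\sum_{i=1}^\ell\frac{a_i}{t+\theta_i}\qquad\text{with all } a_i\ge0 .
\]
Here $\sum_ia_i=\lim_{t\to\infty}t\phi(t)=\partial_eg(x)/g(x)$ by homogeneity, and $\sum_i1/\theta_i=p'(0)/p(0)$. Therefore
\[
\frac{\partial_eg(y)}{g(y)}=\phi(0)=\sum_i\frac{a_i}{\theta_i}\le\Big(\sum_ia_i\Big)\Big(\sum_i\frac1{\theta_i}\Big)=\frac{\partial_eg(x)}{g(x)}\cdot\frac{\sum_fx_f\,\partial_fg(y)}{g(y)}.\qedhere
\]
\end{proof}

Fix an integer $m\ge\ell$ and a real number $\zeta\ge1$, and put
\[
\lambda=m\cdot\frac{\ell+(\zeta-1)m}{m-\ell+1}\ \ge 1.
\]
For the theorem of \citet{MV22} one takes $m=\ell$, so that $\lambda=\zeta\ell^2$. For $\epsilon>0$, let $\mu_\epsilon(T)=g(\one_T+\epsilon\one)$, which is always positive.

\begin{definition}[Layer]\label{def:layer}
A \emph{layer} of $X\subseteq[n]$ is $X$ itself if $|X|\le m$. Otherwise, it is a set $L\in\binom Xm$ such that
\[
\lim_{\epsilon\downarrow0}\frac{\mu_\epsilon(L-j+e)}{\mu_\epsilon(L)}\le\zeta\qquad\text{for all } j\in L \text{ and } e\in X\setminus L.
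\]
\end{definition}
When $\mu(L)>0$, this just says that $L$ is a $\zeta$-approximate local optimum of $\mu$ inside $X$. A layer always exists, since one of the finitely many polynomials $\epsilon\mapsto\mu_\epsilon(L)$ is largest for all small $\epsilon>0$.

\begin{lemma}\label{lem:layer}
Let $L$ be a layer of $X$, and let $e\in X\setminus L$. For every $y\in\R^n_{\ge0}$ there is an $f\in L$ with $\partial_eg(y)\le\lambda\,\partial_fg(y)$.
\end{lemma}
\begin{proof}
The polynomial $g(z+\epsilon\one)$ has nonnegative coefficients, and each of its monomials involves at most $\ell$ variables. A monomial supported in $L+e$ therefore survives at least $m+1-\ell$ of the $m+1$ ways to delete one element of $L+e$. So, as $\epsilon\downarrow0$,
\[
(m+1-\ell)\,\mu_\epsilon(L+e)\le\sum_{j\in L+e}\mu_\epsilon(L+e-j)\le(1+\zeta m+o(1))\,\mu_\epsilon(L).
\]
With $x=\one_L+\epsilon\one$, this says by \eqref{eq:affine} that $\partial_eg(x)/g(x)\le\lambda/m+o(1)$. Substituting into \cref{lem:gradient} and letting $\epsilon\downarrow0$ gives $\partial_eg(y)\le\frac\lambda m\sum_{f\in L}\partial_fg(y)$. Take $f$ to be the index of the largest term.
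\end{proof}

\section{Composable Coresets for Partition and Laminar Matroids}\label{sec:laminar}
Let $\M$ be the laminar matroid defined by $\F$. We now collect enough layers that one of them offers only feasible replacements.

\begin{definition}[The coreset]\label{def:coreset}
Let $V\subseteq[n]$. For each maximal $R\in\F$, start with $U_R=\emptyset$ and run $k_R$ rounds of the following.
\begin{enumerate}
\item Call a member of $\F$ \emph{marked} if it meets $U_R$. Split $(V\cap R)\setminus U_R$ into classes, where two elements are in the same class if they lie in the same marked members.
\item Add one layer of each class to $U_R$.
\end{enumerate}
Output $c(V)=\bigcup_RU_R$. If $\M$ is a partition matroid and $k=\ell$, run only one round; we call this the \emph{one-round case}.
\end{definition}

\begin{lemma}\label{lem:size}
We have $|c(V)|\le(km)^r$. In the one-round case with $s$ parts, $|c(V)|\le sm$.
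\end{lemma}
\begin{proof}
The members of $\F$ inside $R$ form a tree under inclusion. Attach each element of $R$ as a leaf below the smallest member containing it, and call the leaf marked if it is in $U_R$. This tree has depth at most $r$.

At the start of a round, all elements of $V$ at or below the unmarked children of a node $F$ lie in one class, since the marked members containing them are exactly those containing $F$. So each round marks at most $m$ new children of $F$. In the end every node has at most $k_Rm$ marked children, whence $|U_R|\le(k_Rm)^r$. Now sum over $R$, using $\sum_Rk_R=k$. In the one-round case each part contributes a single layer.
\end{proof}

\begin{lemma}\label{lem:feasible}
Suppose we are not in the one-round case. Let $S$ be a basis and let $e\in(S\cap V)\setminus c(V)$. Then $c(V)$ contains a layer $L$ of a set containing $e$ such that $S-e+f$ is a basis for every $f\in L$.
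\end{lemma}
\begin{proof}
Let $R$ be the maximal member containing $e$, and let $L_t$ be the layer taken from the class of $e$ in round $t$. These $k_R$ layers are disjoint. Suppose that every $L_t$ contains some $f_t\in\spn(S-e)$, and put $I_t=\{f_1,\dots,f_t\}$.

If $I_{t-1}$ is independent, then so is $I_{t-1}+e$, because $I_{t-1}\subseteq\spn(S-e)$ and $e\notin\spn(S-e)$. A member of $\F$ that meets $I_{t-1}$ is marked in round $t$, so it contains $f_t$ if and only if it contains $e$. Any other member contains at most one element of $I_t$. Hence $I_t$ is independent too.

Starting from $I_0=\emptyset$, we conclude that $I_{k_R}+e$ is an independent subset of $R$ of size $k_R+1$, which is impossible. So some $L_t$ avoids $\spn(S-e)$.
\end{proof}

\begin{theorem}\label{thm:rayleigh}
Let $\nu:\binom{[n]}\ell\to\R_{\ge0}$ be strongly Rayleigh, and let $\mu(S)=\sum_{W\in\binom S\ell}\nu(W)$. Let $\M$ be a laminar matroid of rank $k\ge\ell$ with cover number $r$. Then \cref{def:coreset} gives a $\lambda^\ell$-composable coreset for $\mu$ under $\M$, of size at most $(km)^r\le(km)^k$. For a partition matroid with $s$ parts, the size is at most $km$, and at most $sm$ if $k=\ell$.

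In particular, for $m=\ell$ the factor is $(\zeta\ell^2)^\ell\le(\zeta\ell)^{2\ell}$ and the size is at most $(k\ell)^r$.
\end{theorem}
\begin{proof}
The sizes are given by \cref{lem:size}. Let $U=\bigcup_ic(V^{(i)})$, and let $S^*\subseteq\bigcup_iV^{(i)}$ be a basis with $\mu(S^*)>0$. Give weight $\lambda$ to the elements of $U$ and weight $1$ to all others:
\[
w_T=\lambda\one_{T\cap U}+\one_{T\setminus U}.
\]
Among the bases contained in $\bigcup_iV^{(i)}$, choose $S$ to maximize $g(w_S)$ and, subject to this, $|S\cap U|$. It suffices to show that $S\subseteq U$, since then
\[
\mu(S^*)\le g(w_{S^*})\le g(w_S)=g(\lambda\one_S)=\lambda^\ell\mu(S).
\]

Suppose that $e\in S\setminus U$, say $e\in V^{(i)}$, and put $y=w_{S-e}$. Let $L\subseteq c(V^{(i)})$ be the layer from \cref{lem:feasible}. By \cref{lem:layer} there is an $f\in L$ with $\partial_eg(y)\le\lambda\,\partial_fg(y)$, and $S-e+f$ is a basis. By \eqref{eq:affine},
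\[
g(w_S)=g(y)+\partial_eg(y)\le g(y)+\lambda\,\partial_fg(y)=g(w_{S-e+f}).
\]
As $S-e+f$ has one more element in $U$, this contradicts the choice of $S$.

In the one-round case, let $L$ instead be the layer taken from the part of $e$. We only need to check that $f\notin S-e$, for then $S-e+f$ is again a basis. Now $y$ has just $\ell-1$ nonzero coordinates, so $g(y)=0$ and $\partial_jg(y)=0$ for all $j\in S-e$. But $\lambda\,\partial_fg(y)\ge\partial_eg(y)=g(w_S)>0$.
\end{proof}

Specializing to determinants gives the main theorem.

\begin{theorem}\label{thm:main}
Determinant maximization for $v_1,\dots,v_n\in\R^d$ has the following composable coresets.
\begin{enumerate}
\item Under a partition matroid of rank $k$ with $s$ parts:
\begin{itemize}
\item for $k\le d$, factor $k^{2k}$ and size $sk$;
\item for $k\ge d$, factor $d^{2d}$ and size $kd$.
\end{itemize}
\item Under a laminar matroid of rank $k$:
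\begin{itemize}
\item for $k\le d$, factor $k^{2k}$ and size $k^{2k}$;
\item for $k\ge d$, factor $d^{2d}$ and size $(kd)^k$.
\end{itemize}
\end{enumerate}
Moreover, with $\ell=\min\{k,d\}$, the factor $(2\ell)^\ell$ is achieved with twice the stated sizes for partition matroids, and with size $(2k\ell)^r$ for laminar matroids.
\end{theorem}
\begin{proof}
If the objective is identically zero, there is nothing to prove. Otherwise apply \cref{thm:rayleigh} to the $\nu$ of \cref{sec:sr}, with $m=\ell$ and $\zeta=1$. For the last claim take $m=2\ell$ and $\zeta=1+\frac1{2\ell}$, which give $\lambda=2\ell$.
\end{proof}

\begin{remark}[Computing the coreset]
For determinants, a layer of $X$ can be found from the vectors of $X$ alone. Let $E$ be their span and let $\rho=\min\{\ell,\dim E\}$. We claim that for $T\subseteq X$,
\[
\mu_\epsilon(T)=\epsilon^{\ell-\rho}\big(C\det\nolimits_\rho(A_T)+O(\epsilon)\big),
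\]
where $C>0$ does not depend on $T$. This is clear if $\rho=\ell$. If $\rho<\ell$, the terms of order $\epsilon^{\ell-\rho}$ come from the sets $W$ for which $W\cap T$ is a basis of $E$, and there are no terms of lower order. Computing their volumes as base times height gives $C=\det_{\ell-\rho}(PA_{[n]}P)>0$, where $P$ is the orthogonal projection onto $E^\perp$. So any $\zeta$-approximate local optimum of $\det_\rho(A_L)$ in $\binom Xm$ with positive value is a layer.

To find one, choose $\rho$ vectors greedily, pad them to $m$ vectors, and run local search. The greedy vectors have squared volume within a factor $(\rho!)^2$ of the maximum \citep{CM09}. So the initial value is within $\binom m\rho(\rho!)^2\le m^{2\ell}$ of the best one, and for $\zeta>1$ there are at most $2\ell\log_\zeta m$ swaps. The classes in a round are disjoint. Hence, for $m\le2\ell$ and $\zeta\ge1+\frac1{2\ell}$, the whole construction takes $|V|\poly(k,d)$ arithmetic operations, given the members of $\F$ that contain each element.
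\end{remark}

\section{Other Matroids}\label{sec:other}
The approximation argument in \cref{thm:rayleigh} uses the matroid only through \cref{lem:feasible}. For an arbitrary matroid, the conclusion of that lemma can be obtained by branching on spans, as in the representative sets of \citet{HW23}.

\begin{proposition}
Under any matroid of rank $k\ge\ell$, the objective $\mu$ has a $\lambda^\ell$-composable coreset of size at most $m+m^2+\dots+m^k$.
\end{proposition}
\begin{proof}
For an independent set $I$, fix a layer $L(I)$ of $V\setminus\spn(I)$. Visit $I=\emptyset$, and from each visited $I$ with $|I|\le k-2$, visit $I+f$ for every $f\in L(I)$. Let $c(V)$ be the union of the layers $L(I)$ over all visited $I$. For each $0\le t\le k-1$ we visit at most $m^t$ sets of size $t$, which gives the size bound.

Let $S$ be a basis and let $e\in(S\cap V)\setminus c(V)$. Take a largest visited set $I\subseteq\spn(S-e)$. Then $e\in V\setminus\spn(I)$. If some $f\in L(I)$ were in $\spn(S-e)$, then $I+f$ would be an independent subset of $\spn(S-e)$. It would have size at most $k-1$, so it would be visited, contrary to the choice of $I$. Thus $L(I)$ satisfies the conclusion of \cref{lem:feasible}, and the proof of \cref{thm:rayleigh} applies.
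\end{proof}

For $m=\ell$ and $\zeta=1$, this gives the factor $\ell^{2\ell}$ with size at most $k\ell^k\le(k\ell)^k$. In particular, part 2 of \cref{thm:main} holds for every matroid.

\end{document}
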